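\documentclass[english]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\eqdef}{\stackrel{\rm def}{=}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\GCD}{\mathrm{GCD}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}

\title[Models and little groups]{Models of involutory reflection groups via little groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caselli proved that, if $\GCD(p,n)=1,2$, the absolute involutions of the group dual to $G(r,p,n)$ index a basis of an explicit model of $G(r,p,n)$. A short proof of this theorem is given, based on the method of little groups, the classical Frobenius--Schur theorem and one counting lemma on permutations.
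\end{abstract}

\maketitle

\section{Introduction}

Following Bernstein, Gelfand and Gelfand \cite{BGG}, a complex representation of a finite group is called a \emph{model} if it contains every irreducible representation exactly once. The symmetric group has a model in which it acts on its involutions by signed conjugation \cite{APR1,IRS,KV}, and related models are known for wreath products and for several other reflection groups \cite{APR2,AB,Ma,MS}.

An element $g$ of a matrix group is an \emph{absolute involution} if $g\bar g=1$, and the group is \emph{involutory} if the number of these elements is the dimension of a model. Caselli \cite{Ca} showed that the reflection group $G(r,p,n)$ is involutory precisely when $\GCD(p,n)=1,2$. His main result \cite[Theorem 5.4]{Ca}, restated below as Theorem \ref{main}, is an explicit model for all these groups. His proof finds the dimension of a model from a parametrization of the irreducible representations and a projective Robinson--Schensted correspondence. A theorem of Bump and Ginzburg \cite{BG} then expresses the character of a model as a number of absolute square roots. Finally these roots are enumerated and compared with a trace, which is computed from a classification of four families of fixed basis elements.

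We give a proof which needs none of these ingredients. The basis vectors of Caselli's module are eigenvectors for the diagonal subgroup, so we may work in one weight space at a time. The group $K$ which acts there consists of ordinary permutations, and the weight space has a basis indexed by the involutions of $K$. We show, essentially by bijections, that the trace of $\sigma\in K$ is the number of square roots of $\sigma$ in $K$; neither number has to be evaluated. As $\sigma$ is conjugate to $\sigma^{-1}$ in $K$, the Frobenius--Schur theorem concludes. No knowledge of the representations of the symmetric group is assumed.

The closest earlier argument is due to Mazorchuk and Stroppel \cite{MS}. They obtain a model for $G(r,1,n)$ by the same reduction, phrased in terms of groupoids, and then quote the known model for the symmetric group; they also use groupoids to describe the simple modules of $G(r,p,n)$. For a single color our Lemma \ref{count} is the character identity of Adin, Postnikov and Roichman \cite[\S3]{APR1}, and its proof adapts their analysis of cycles. The description \eqref{sign} of the signs is a variant of one by Kodiyalam and Verma \cite{KV}. What is added here is the treatment of permutations which shift the colors, in Lemma \ref{count} and Proposition \ref{weight}. This settles the case $\GCD(p,n)=2$, which is the difficult one in \cite{Ca}.

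In \S\ref{notation} we describe the groups and state the two textbook theorems that we use. The counting lemma is in \S\ref{special}, and the proof of Caselli's theorem is in \S\ref{models}. In \S\ref{proj}, which is not needed for that proof, we recover the classification of the involutory groups $G(r,p,n)$ and extend the model to every involutory group $G(r,p,q,n)$.

\section{Notation and preliminaries}\label{notation}

Fix positive integers $r,p,n$ with $p\mid r$, and let $[n]=\{1,\ldots,n\}$, $\mathbb Z_r=\mathbb Z/r\mathbb Z$ and $\zeta=e^{2\pi i/r}$. The identity counts as an involution, and the fixed points of a permutation count as cycles.

Let $e_1,\ldots,e_n$ be the standard basis vectors. The group $G(r,n)$ consists of the matrices $g$ given by $ge_i=\zeta^{z_i(g)}e_{|g|(i)}$, with $|g|\in S_n$ and \emph{colors} $z_i(g)\in\mathbb Z_r$. We identify $S_n$ with the subgroup of permutation matrices. Colors are attached to columns, so that the matrix product is the composition of colored permutations used in \cite{Ca}:
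\begin{equation}\label{product}
|gh|=|g||h|,\qquad z_i(gh)=z_i(h)+z_{|h|(i)}(g).
\end{equation}
The group $G=G(r,p,n)$ is the subgroup of index $p$ defined by $\sum_i z_i(g)\equiv0\pmod p$. Its \emph{dual} is $G^*\eqdef G(r,n)/\mu_p$, where $\mu_p$ is the group of scalar matrices of order $p$.

A \emph{coloring} is a map $z:[n]\to\mathbb Z_r$, and $z\sigma$ denotes its composition with $\sigma\in S_n$. Two colorings are \emph{equivalent} if they differ by a constant $c\in\mathbb Z_r$ with $pc=0$. An element $v\in G^*$ amounts to a permutation $w$ together with the equivalence class of a coloring $z$, and we write $v=[w,z]$. By \eqref{product},
\begin{equation}\label{dual}
\sigma v\sigma^{-1}=[\sigma w\sigma^{-1},z\sigma^{-1}],\qquad v\bar v=[w^2,zw-z].
\end{equation}
For a coloring $z$ let
$$
K_z\eqdef\{\sigma\in S_n: z\sigma\textrm{ is equivalent to }z\}.
$$
The \emph{shift} $a(\sigma)\in\mathbb Z_r$ of $\sigma\in K_z$ is defined by $z\sigma=z+a(\sigma)$. The map $a:K_z\to\mathbb Z_r$ is a homomorphism, and its kernel $H_z$ is the group of color-preserving permutations. By \eqref{dual}, \emph{$[w,z]$ is an absolute involution if and only if $w$ is an involution in $K_z$.} In this case $2a(w)=0$, so the lifts of $[w,z]$ to $G(r,n)$ are symmetric matrices if $w\in H_z$ and antisymmetric matrices otherwise. We call $[w,z]$ \emph{symmetric} or \emph{antisymmetric} accordingly.

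We have $G=A\rtimes S_n$, where $A$ is the group of diagonal matrices in $G$. Every linear character of $A$ extends to the diagonal subgroup of $G(r,n)$, and so has the form
$$
\chi_z(t)=\zeta^{\sum_i z_i(t)z(i)}
$$
for some coloring $z$. Since $A$ is generated by the elements with color vectors $e_i-e_j$ and $pe_1$, we have $\chi_z=\chi_{z'}$ if and only if $z$ and $z'$ are equivalent. Moreover $\chi_z(\sigma t\sigma^{-1})=\chi_{z\sigma}(t)$. Hence \emph{$K_z$ is the stabilizer of $\chi_z$ in $S_n$.}

The first result that we quote is the method of little groups of Wigner and Mackey.

\begin{thm}[\cite{Se}, \S8.2, Proposition 25]\label{little}
Let $\Gamma=B\rtimes S$ be a finite group with $B$ abelian, and let $S_\chi$ be the stabilizer in $S$ of $\chi\in\Irr(B)$. As $\chi$ runs over representatives of the $S$-orbits in $\Irr(B)$ and $\psi$ runs over $\Irr(S_\chi)$, the representations $\Ind_{B\rtimes S_\chi}^{\Gamma}(\chi\otimes\psi)$ run over $\Irr(\Gamma)$ without repetition.
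\end{thm}

By Frobenius reciprocity, the multiplicity of this induced representation in a $\Gamma$-module $V$ is the multiplicity of $\psi$ in the \emph{weight space} $V_\chi=\{y\in V: by=\chi(b)y\textrm{ for all }b\in B\}$. So $V$ is a $\Gamma$-model if and only if every $V_\chi$ is an $S_\chi$-model.

The second result is due to Frobenius and Schur.

\begin{thm}[\cite{Is}, Chapter 4]\label{fs}
Let $K$ be a finite group. For all $\sigma\in K$,
$$
\#\{\pi\in K:\pi^2=\sigma\}=\sum_{\psi\in\Irr(K)}\nu(\psi)\psi(\sigma),
$$
where $\nu(\psi)=\pm1$ if the character $\psi$ is real-valued, and $\nu(\psi)=0$ otherwise.
\end{thm}

\section{The special case of color-preserving involutions}\label{special}

For $\sigma\in S_n$ and an involution $w\in S_n$ let
$$
\inv_w(\sigma)\eqdef\#\{i: i<w(i),\ \sigma(i)>\sigma(w(i))\},\qquad D_w\eqdef\prod_{i<w(i)}(x_i-x_{w(i)}).
$$
If $\sigma$ acts on polynomials by $x_i\mapsto x_{\sigma(i)}$, then
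\begin{equation}\label{sign}
\sigma D_w=(-1)^{\inv_w(\sigma)}D_{\sigma w\sigma^{-1}}.
\end{equation}
In particular, when $\sigma$ and $w$ commute, the sign $(-1)^{\inv_w(\sigma)}$ is the eigenvalue of $\sigma$ on $\pm D_w$.

\begin{lem}\label{count}
Let $z$ be a coloring, let $\sigma\in K_z$, and let $m$ be the order of $a(\sigma)$ in $\mathbb Z_r$. Let $Z$ be the group of elements of $H_z$ which commute with $\sigma$. Then
$$
\sum_{w\in Z,\ w^2=1}(-1)^{\inv_w(\sigma)}=\#\{\pi\in Z:\pi^2=\sigma^m\}.
$$
\end{lem}

\begin{proof}
Note that $\sigma^m\in Z$. Each $w$ and each $\pi$ in the statement induces an involution $\iota$ on the set of cycles of $\sigma$, and we prove the identity for each $\iota$ separately. Partition $[n]$ into the blocks $X\cup\iota(X)$, where $X$ is (the support of) a cycle of $\sigma$. The conditions on $w$ and on $\pi$ can be checked block by block, and $D_w$ is the product of the polynomials attached to the restrictions of $w$ to the blocks. Both sides are therefore products over the blocks, and we may assume that there is only one block.

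Suppose that it consists of two cycles $X\neq Y$. Each $w$ and each $\pi$ restricts to a color-preserving bijection $f:X\to Y$ which commutes with $\sigma$. Conversely, every such $f$ extends to exactly one $w$ and exactly one $\pi$, given on $Y$ by $f^{-1}$ and by $\sigma^mf^{-1}$ respectively. The sign of $w$ is $+1$, because $\sigma$ fixes $\prod_{i\in X}(x_i-x_{f(i)})=\pm D_w$. So the two sides agree.

Suppose that the block is a single cycle, of length $d$. Only the powers of $\sigma$ commute with $\sigma$, so $Z$ is cyclic and generated by $\sigma^m$. If $|Z|$ is odd, squaring is a bijection of $Z$ and both sides are $1$. If $|Z|$ is even, its generator is not a square and the right-hand side is $0$. The involutions in $Z$ are then $1$ and $\sigma^{d/2}$. For a point $i$ of the cycle, $\sigma$ sends each factor of
$$
\prod_{k=0}^{d/2-1}\big(x_{\sigma^k(i)}-x_{\sigma^{k+d/2}(i)}\big)=\pm D_{\sigma^{d/2}}
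$$
to the next one, and the last factor to minus the first. So the left-hand side is $1-1=0$.
\end{proof}

\section{Models}\label{models}

Let $M$ be the complex vector space with a basis $\{C_v\}$ indexed by the absolute involutions $v$ of $G^*$. For $g\in G$ and such an element $v=[w,z]$ let
$$
\langle g,v\rangle\eqdef\sum_i z_i(g)z(i),\qquad u(g,v)\eqdef z(1)-z(|g|^{-1}(1)),\qquad \inv_v(g)\eqdef\inv_w(|g|).
$$
These do not change when $z$ is replaced by an equivalent coloring; for the first one, this is because $\sum_iz_i(g)\equiv0\pmod p$. Define
\begin{equation}\label{action}
\varrho(g)C_v\eqdef
\begin{cases}
\zeta^{\langle g,v\rangle}(-1)^{\inv_v(g)}\,C_{|g|v|g|^{-1}}&\textrm{if $v$ is symmetric,}\\
\zeta^{\langle g,v\rangle}\zeta^{u(g,v)}\,C_{|g|v|g|^{-1}}&\textrm{if $v$ is antisymmetric.}
\end{cases}
\end{equation}

\begin{thm}[Caselli]\label{main}
If $\GCD(p,n)=1,2$, then $(M,\varrho)$ is a model of $G(r,p,n)$.
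\end{thm}

The next two results make no assumption on $\GCD(p,n)$. The first is a direct check, as in \cite{Ca}.

\begin{lem}\label{hom}
Formula \eqref{action} defines a representation of $G$.
\end{lem}

\begin{proof}
Let $g,h\in G$ and $v=[w,z]$. The element $v'=|h|v|h|^{-1}$ has coloring $z'=z|h|^{-1}$, and it is symmetric if and only if $v$ is. By \eqref{product} we have $\langle gh,v\rangle=\langle h,v\rangle+\langle g,v'\rangle$. Applying \eqref{sign} twice gives $\inv_v(gh)\equiv\inv_v(h)+\inv_{v'}(g)\pmod 2$. Finally,
$$
u(h,v)+u(g,v')=\big(z(1)-z'(1)\big)+\big(z'(1)-z'(|g|^{-1}(1))\big)=u(gh,v).
$$
Hence $\varrho(gh)=\varrho(g)\varrho(h)$, and clearly $\varrho(1)$ is the identity.
\end{proof}

An element $t\in A$ multiplies $C_{[w,z]}$ by $\chi_z(t)$. So the weight space $M_z\eqdef M_{\chi_z}$ has the basis $\{C_{[w,z]}\}$, where $w$ runs over the involutions of $K_z$. For $\sigma\in K_z$ we have $u(\sigma,[w,z])=a(\sigma)$, and \eqref{action} becomes
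\begin{equation}\label{local}
\varrho(\sigma)C_{[w,z]}=
\begin{cases}
(-1)^{\inv_w(\sigma)}\,C_{[\sigma w\sigma^{-1},z]}&\textrm{if }w\in H_z,\\
\zeta^{a(\sigma)}\,C_{[\sigma w\sigma^{-1},z]}&\textrm{if }w\notin H_z.
\end{cases}
\end{equation}

\begin{prop}\label{weight}
Let $z$ be a coloring such that $2a(\sigma)=0$ for all $\sigma\in K_z$. Then $M_z$ is a $K_z$-model.
\end{prop}

\begin{proof}
Write $K=K_z$ and $H=H_z$. The elements of $K\setminus H$, if there are any, all have shift $r/2$, so $[K:H]\leq2$. Fix $\sigma\in K$, let $m$ and $Z$ be as in Lemma \ref{count}, and let $J$ be the set of involutions in $K\setminus H$ which commute with $\sigma$. By \eqref{local} and Lemma \ref{count}, the trace of $\sigma$ on $M_z$ is
\begin{equation}\label{trace}
\#\{\pi\in Z:\pi^2=\sigma^m\}+\zeta^{a(\sigma)}\,\#J.
\end{equation}
We claim that this is the number of square roots of $\sigma$ in $K$.

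Let $\sigma\notin H$, so that $m=2$ and $\zeta^{a(\sigma)}=-1$. The map $w\mapsto\sigma w$ is a bijection from $J$ onto $\{\pi\in Z:\pi^2=\sigma^2\}$, so \eqref{trace} vanishes. On the other hand $\sigma$ has no square root in $K$, since all squares lie in $H$.

Let $\sigma\in H$, so that $m=1$ and $\zeta^{a(\sigma)}=1$. A square root of $\sigma$ commutes with $\sigma$, so the first term of \eqref{trace} counts the square roots in $H$. It remains to match $J$ with the square roots in $K\setminus H$, and we may assume $K\neq H$. Let $X$ be the set of points with color in $\{0,\ldots,r/2-1\}$, and let $Y$ be its complement. These sets are preserved by $\sigma$ and exchanged by every element of $K\setminus H$. Each element of $J$, and each square root of $\sigma$ in $K\setminus H$, restricts to a bijection $f:X\to Y$ which commutes with $\sigma$ and adds $r/2$ to the colors. Conversely, every such $f$ has exactly one extension of each kind, given on $Y$ by $f^{-1}$ and by $\sigma f^{-1}$ respectively. This proves the claim.

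By Theorem \ref{fs}, the multiplicity of $\psi\in\Irr(K)$ in $M_z$ is therefore $\nu(\psi)$. A multiplicity cannot be $-1$, so it is enough to show that every $\psi$ is real-valued. Given $\sigma\in K$, choose a point $i$ in each of its cycles and define $\tau\in S_n$ by $\tau(\sigma^k(i))=\sigma^{-k}(i)$ for all $k$. Then $\tau\sigma\tau^{-1}=\sigma^{-1}$. Also $\tau\in H$, because the colors $z(i)+ka(\sigma)$ and $z(i)-ka(\sigma)$ are equal. Hence $\psi(\sigma)=\psi(\sigma^{-1})=\overline{\psi(\sigma)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z$ be any coloring and $\sigma\in K_z$. We have $p\,a(\sigma)=0$ by definition. Summing $z(\sigma(i))=z(i)+a(\sigma)$ over $i\in[n]$ gives $n\,a(\sigma)=0$. As $\GCD(p,n)$ divides $2$, it follows that $2a(\sigma)=0$. By Proposition \ref{weight} every weight space $M_z$ is a $K_z$-model, and by Theorem \ref{little} $M$ is a $G$-model.
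\end{proof}

Weight spaces also give a quick proof of \cite[Conjecture 5.10]{Ca}, which was first established, in a finer form, by Caselli and Fulci \cite{CF}. Let $\Sym\subseteq M$ be the submodule spanned by the $C_v$ with $v$ symmetric.

\begin{cor}
For every irreducible representation $\phi$ of $G(r,n)$ we have $\dim\Hom_G(\phi,\Sym)=1$. Thus exactly one irreducible constituent of the restriction of $\phi$ to $G$ occurs in $\Sym$, and it occurs once.
\end{cor}

\begin{proof}
Let $N$ be the $G(r,n)$-model given by Theorem \ref{main} for $p=1$. Its basis is indexed by the symmetric matrices in $G(r,n)$, and reducing them modulo $\mu_p$ gives a $G$-map $f:N\to\Sym$. By Frobenius reciprocity $f$ factors through a $G(r,n)$-map $F:N\to\Ind_G^{G(r,n)}\Sym$. Distinct lifts of an element of $G^*$ have distinct colorings, so $f$, and hence $F$, is injective on each weight space of the diagonal subgroup of $G(r,n)$. Since $\ker F$ is the sum of its weight spaces, $F$ is injective. Both modules have dimension $p\dim\Sym$, so $F$ is an isomorphism. A second application of Frobenius reciprocity gives the result.
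\end{proof}

\section{Involutory projective reflection groups}\label{proj}

Now let $\GCD(p,n)$ be arbitrary. If $q\mid r$ and $pq\mid rn$, then $\mu_q\subseteq G$, and one has the \emph{projective reflection group}
$$
G(r,p,q,n)\eqdef G/\mu_q=B\rtimes S_n,\qquad B=A/\mu_q.
$$
Complex conjugation is defined on this group, so it makes sense to ask whether it is involutory. Call a coloring $z$ \emph{admissible} if $\sum_iz(i)\equiv0\pmod q$, that is, if $\chi_z$ is trivial on $\mu_q$. Let $M(r,q,p,n)$ be the sum of the spaces $M_z$ with $z$ admissible. It is a $G(r,p,q,n)$-module, with a basis indexed by the absolute involutions of $G(r,q,p,n)$.

\begin{cor}\label{all}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $G(r,p,q,n)$ is involutory;
\item[(ii)] $2a(\sigma)=0$ for all admissible $z$ and all $\sigma\in K_z$;
\item[(iii)] $(M(r,q,p,n),\varrho)$ is a model of $G(r,p,q,n)$.
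\end{enumerate}
They hold if $\GCD(p,n)=1,2$, and for $q=1$ they hold only in this case.
\end{cor}

\begin{proof}
For $b\in B$ and $w\in S_n$ we have $\overline{bw}=b^{-1}w$. So $bw$ is an absolute involution if and only if $w^2=1$ and $w$ commutes with $b$. An automorphism of a finite abelian group fixes as many elements as linear characters. Hence the number of absolute involutions of $G(r,p,q,n)$ is
$$
\sum_z\#\{w\in K_z:w^2=1\}=\sum_z\sum_{\psi\in\Irr(K_z)}\nu(\psi)\psi(1),
$$
where $z$ runs over the admissible colorings up to equivalence. The left-hand side is $\dim M(r,q,p,n)$, so (iii) implies (i). By Theorem \ref{little} the dimension of a model is $\sum_z\sum_\psi\psi(1)$. Thus (i) forces $\nu(\psi)=1$ for all $z$ and $\psi$. In particular the linear character $\sigma\mapsto\zeta^{a(\sigma)}$ of $K_z$ is real, which is (ii). Proposition \ref{weight} and Theorem \ref{little} show that (ii) implies (iii).

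We saw in the proof of Theorem \ref{main} that (ii) holds if $\GCD(p,n)=1,2$. If $q=1$ and $d=\GCD(p,n)>2$, take $z(i)=ir/d$. The cycle $(1,2,\ldots,n)$ then lies in $K_z$ and has shift $r/d$, so (ii) fails.
\end{proof}

Corollary \ref{all} contains \cite[Corollary 5.9]{Ca}, which assumes $\GCD(p,n)=1,2$. It also applies to the groups with $\GCD(p,n)=4$ and $r\equiv p\equiv q\equiv n\equiv4\pmod 8$, which are shown in \cite[\S4]{Ca} to be the only other involutory groups $G(r,p,q,n)$.

\end{document}
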